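# A Short Proof of First-Order Stability for Fairness-Regularized Principal Component Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fairness-regularized principal component analysis (PCA) adds the largest group regret, multiplied by a penalty, to the usual reconstruction risk. Xu, Yang and Wood (2026) proved that its principal subspace responds linearly to errors in the group covariances, even when the dual weights are not unique. We give a shorter proof of this theorem. The main step is an elementary bound on a mixed difference of the Ky Fan functional, valid for perturbations of any size. It removes the need to localize the empirical weights or to differentiate the dual objective. The required quadratic growth follows from eigenvalue interlacing. We obtain the original bounds with explicit constants, and use the small-perturbation hypothesis only for uniqueness and rank recovery. We also recover uniform estimation of the regularization path and derive the local reconstruction–fairness expansion with sharper remainders.

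## 1. Introduction

A subspace that reconstructs a pooled population well can serve one of its groups badly. The damage to a group is measured by its regret, the reconstruction error it incurs beyond that of its own best subspace. Penalizing the largest regret leads to PCA of a reweighted covariance matrix, with weights chosen by a dual problem. Sampling error therefore enters twice, through the covariances and through the weights. The second effect is the delicate one, because the population weights need not be identified.

Regret was proposed as a fairness criterion for PCA by Samadi et al. (2018). Wang et al. (2025) studied a Fantope relaxation of worst-case explained-variance PCA and proved it tight under an eigengap condition. Fries et al. (2026) obtained consistency for several worst-case formulations. Xu, Yang and Wood (2026), hereafter XYW, developed the theory of the regularized criterion. We take their first-order projector perturbation bound (XYW, Theorem 5) as the main theorem. Theirs is the only earlier proof of it that we know.

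That proof has two stages. The first establishes quadratic growth of the dual objective, using a Taylor expansion along a matrix-exponential curve of projectors. The second takes four lemmas (XYW, Lemmas S9–S12). It localizes the empirical weights at a square-root rate, constructs a neighborhood with uniform eigengaps, compares the two dual gradients there, and then upgrades the rate.

Our first contribution replaces all four lemmas by one inequality. Let $\mathcal K_r$ denote the sum of the $r$ largest eigenvalues. If $M$ has rank-$r$ eigengap at least $2\delta$, then for **all** symmetric $E$ and $N$,

$$
\mathcal K_r(M+E)+\mathcal K_r(M+N)-\mathcal K_r(M)-\mathcal K_r(M+E+N)\le \frac{4r}{\delta}\|E\|_{\rm op}\|N\|_{\rm op}. \tag{1.1}
$$

The proof takes three lines. When $E$ is the sampling error and $N$ is the effect of moving the weights, (1.1) gives the linear rate in a single comparison of objective values.

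Our second contribution replaces the matrix-exponential calculation by Cauchy interlacing. The proof of the main theorem then contains no derivatives. Our third contribution is a direct derivation of the local expansion in Theorem 2 of XYW. Their uniform path theorem follows as a corollary of the main result, so the leading theorem of each of their three contributions is covered.

Several ingredients are borrowed, and we prove each of them again.

- The dual-gap identity, the polyhedral description of the optimal weights, the connectedness idea behind that description, and the passage to the uniform path are from XYW.
- The spectral margin and the resulting variational form of the theorem of Davis and Kahan (1970) are from Vu et al. (2013).
- The polyhedral error bound is due to Hoffman (1952).
- Comparing increments of two objectives under quadratic growth is a standard device (Bonnans and Shapiro, 2000, Proposition 4.32).
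- The interlacing estimate is an elementary Rayleigh–Ritz bound, for which we claim no priority.

Section 2 sets out the problem and its dual. Section 3 treats small penalties. Section 4 states the main theorem, Section 5 extends it along the path, and Section 6 concludes. All proofs are in the Supplementary Material below. The proof of the main theorem occupies Sections S.2 and S.4 and does not use Section 3.

## 2. Fair PCA: Formulation and Duality

### 2.1. Group regret and the relaxed criterion

Let $\Sigma_1,\dots,\Sigma_G$ be positive semidefinite $p\times p$ matrices, and fix $1\le r<p$. Let $\Delta_G$ be the probability simplex and fix $q\in\Delta_G$. Put

$$
S(\alpha)=\sum_a\alpha_a\Sigma_a,\qquad \overline\Sigma=S(q),\qquad \sigma=\max_a\|\Sigma_a\|_{\rm op}.
$$

For symmetric $A$ with eigenvalues $\theta_1(A)\ge\dots\ge\theta_p(A)$, write $\operatorname{gap}_r(A)=\theta_r(A)-\theta_{r+1}(A)$. When this gap is positive, $P_r(A)$ is the projector onto the leading $r$ eigenvectors. We write $\langle A,A'\rangle=\operatorname{tr}(AA')$.

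Let $\mathcal P_r$ be the set of rank-$r$ orthogonal projectors. Its convex hull is the Fantope $\mathcal F_r=\{H=H^\top:0\preceq H\preceq I,\ \operatorname{tr}H=r\}$. With $c_a=\mathcal K_r(\Sigma_a)$, define the risk, the group regrets and the worst regret by

$$
R(H)=\langle I-H,\overline\Sigma\rangle,\qquad \mathcal E_a(H)=c_a-\langle H,\Sigma_a\rangle,\qquad B(H)=\max_a\mathcal E_a(H).
$$

For $\lambda\ge0$, the relaxed Fair PCA problem is

$$
V(\lambda)=\min_{H\in\mathcal F_r}\{R(H)+\lambda B(H)\}. \tag{2.1}
$$

### 2.2. Dual weights and spectral characterization

The effective covariance and the dual objective are

$$
M_\lambda(\alpha)=\overline\Sigma+\lambda S(\alpha),\qquad \phi_\lambda(\alpha)=\lambda\sum_a\alpha_ac_a-\mathcal K_r\{M_\lambda(\alpha)\}.
$$

Let $\phi_\lambda^\star$ be the maximum of $\phi_\lambda$ over $\Delta_G$, and let $\mathcal A_\lambda^\star$ be the nonempty compact set of maximizers. The next result combines Theorem 1 and Lemma S6 of XYW.

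**Proposition 1 (Dual gap and rank recovery).** *If $H^\star$ solves (2.1), then for every $\alpha\in\Delta_G$,*

$$
\phi_\lambda^\star-\phi_\lambda(\alpha)=\lambda\sum_a\alpha_a\{B(H^\star)-\mathcal E_a(H^\star)\}+\big[\mathcal K_r\{M_\lambda(\alpha)\}-\langle H^\star,M_\lambda(\alpha)\rangle\big]. \tag{2.2}
$$

*Both terms are nonnegative, so $\alpha\in\mathcal A_\lambda^\star$ exactly when both vanish. If $\operatorname{gap}_r\{M_\lambda(\alpha)\}>0$ for some $\alpha\in\mathcal A_\lambda^\star$, then (2.1) has the unique solution $P_\lambda^\star=P_r\{M_\lambda(\alpha)\}$.*

## 3. The Population Trade-off near Ordinary PCA

Write $\overline\Sigma=\sum_i\mu_iu_iu_i^\top$, with $\mu_1\ge\dots\ge\mu_p$ and orthonormal $u_i$. Suppose that $\delta_0=\mu_r-\mu_{r+1}>0$. Let $\mathcal I_0$ be the set of groups of largest regret at $P_0^\star=P_r(\overline\Sigma)$, and let $\Delta(\mathcal I_0)$ be the set of weights supported on $\mathcal I_0$. Define

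$$
v(\alpha)=\left(\frac{u_j^\top S(\alpha)u_i}{\sqrt{\mu_i-\mu_j}}\right)_{i\le r<j},\qquad \zeta_0=\min_{\alpha\in\Delta(\mathcal I_0)}\|v(\alpha)\|_2^2 .
$$

**Theorem 1 (Expansion at small penalties).** *If $\delta_0>0$, then for $0\le\lambda<\delta_0/(2\sigma)$ the solution of (2.1) is unique and lies in $\mathcal P_r$. For a fixed population, as $\lambda\downarrow0$,*

$$
\begin{aligned}
B(P_0^\star)-B(P_\lambda^\star)&=2\zeta_0\lambda+O(\lambda^2),\\
V(\lambda)&=R(P_0^\star)+\lambda B(P_0^\star)-\zeta_0\lambda^2+O(\lambda^3),\\
R(P_\lambda^\star)-R(P_0^\star)&=\zeta_0\lambda^2+O(\lambda^3).
\end{aligned}
$$

Theorem 2 of XYW gives these expansions with remainders $o(\lambda)$, $o(\lambda^2)$ and $o(\lambda^2)$. They expand the value first and recover the regret from difference quotients. Computing the regret first and integrating avoids their uniform second-order Ky Fan expansion.

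## 4. Statistical Theory

### 4.1. The empirical problem

Let $\widehat\Sigma_1,\dots,\widehat\Sigma_G$ be any positive semidefinite estimates of the group covariances, and set

$$
e_n=\max_a\|\widehat\Sigma_a-\Sigma_a\|_{\rm op}.
$$

A hat marks a quantity computed from these estimates with the same $q$, $r$ and $\lambda$. In particular, $\widehat H_\lambda$ is any solution of the empirical version of (2.1), and $\widehat\alpha_\lambda$ is any maximizer of $\widehat\phi_\lambda$ over $\Delta_G$.

### 4.2. Quadratic growth of the dual objective

Fix $\lambda>0$. The following hypothesis is that of XYW.

**Assumption 1 (Eigengap on the optimal set).** There is $\delta_\lambda>0$ such that $\operatorname{gap}_r\{M_\lambda(\alpha)\}\ge2\delta_\lambda$ for all $\alpha\in\mathcal A_\lambda^\star$.

It implies that $\sigma>0$ and that $P_\lambda^\star$ is well defined. Let $\mathcal I_\lambda^\star$ be the set of groups of largest regret at $P_\lambda^\star$, and put

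$$
t_\lambda(\alpha)=\sum_{a\notin\mathcal I_\lambda^\star}\alpha_a,\qquad T_\lambda(\alpha)=(I-P_\lambda^\star)M_\lambda(\alpha)P_\lambda^\star,\qquad d_\lambda=\min_{a\notin\mathcal I_\lambda^\star}\{B(P_\lambda^\star)-\mathcal E_a(P_\lambda^\star)\}.
$$

We set $d_\lambda=\infty$ if every group belongs to $\mathcal I_\lambda^\star$. Below, $\operatorname{dist}_2$ is Euclidean distance.

**Theorem 2 (Optimal weights and quadratic growth; XYW, Theorem 4).** *Under Assumption 1,*

$$
\mathcal A_\lambda^\star=\{\alpha\in\Delta_G:t_\lambda(\alpha)=0,\ T_\lambda(\alpha)=0\}, \tag{4.1}
$$

*and there is a finite $\kappa_\lambda>0$ such that*

$$
\operatorname{dist}_2(\alpha,\mathcal A_\lambda^\star)\le\kappa_\lambda\{t_\lambda(\alpha)+\|T_\lambda(\alpha)\|_F\},\qquad\alpha\in\Delta_G. \tag{4.2}
$$

*For any such $\kappa_\lambda$, let $\underline\mu_\lambda=\kappa_\lambda^{-2}\min[\lambda d_\lambda,\{4(1+\lambda)\sigma\}^{-1}]$. Then*

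$$
\phi_\lambda^\star-\phi_\lambda(\alpha)\ge\tfrac12\underline\mu_\lambda\operatorname{dist}_2^2(\alpha,\mathcal A_\lambda^\star),\qquad\alpha\in\Delta_G. \tag{4.3}
$$

### 4.3. First-order recovery of the principal subspace

Define

$$
\mathfrak s_\lambda=\frac{\lambda r\sqrt G}{\underline\mu_\lambda}\left\{1+\frac{(1+\lambda)\sigma}{\delta_\lambda}\right\},\qquad \mathfrak c_\lambda=(1+\lambda)+\lambda\sigma\sqrt G\,\mathfrak s_\lambda .
$$

The constants $\underline\mu_\lambda$ and $\mathfrak c_\lambda$ are exactly those of XYW.

**Theorem 3 (Main theorem: first-order perturbation bound).** *Let $\lambda>0$ and suppose Assumption 1 holds. For every value of $e_n$, all empirical dual and primal optimizers satisfy*

$$
\operatorname{dist}_2(\widehat\alpha_\lambda,\mathcal A_\lambda^\star)\le8\,\mathfrak s_\lambda e_n,\qquad \|\widehat H_\lambda-P_\lambda^\star\|_F\le\frac{12\sqrt r}{\delta_\lambda}\,\mathfrak c_\lambda e_n. \tag{4.4}
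$$

*If also $\mathfrak c_\lambda e_n\le\delta_\lambda/16$, then $\widehat H_\lambda$ is unique and equals the rank-$r$ projector $P_r\{\widehat M_\lambda(\widehat\alpha_\lambda)\}$.*

This contains Theorem 5 of XYW, with universal constants $c=1/16$ and $C=12$. In their statement, (4.4) also requires the small-perturbation condition.

Theorem 3 is deterministic, so every parameter may vary with $n$. If $e_n=O_p(\eta_n)$, the two errors in (4.4) are $O_p(\mathfrak s_\lambda\eta_n)$ and $O_p(\sqrt r\,\mathfrak c_\lambda\eta_n/\delta_\lambda)$. If moreover $\mathfrak c_\lambda\eta_n/\delta_\lambda\to0$, uniqueness and rank recovery hold with probability tending to one. Taking $\eta_n$ to be the usual sub-Gaussian covariance rate gives Corollary 1 of XYW.

## 5. Uniform Recovery of the Path

Let $\Lambda\subset(0,\infty)$ be a compact interval. Define the excess risk $C(H)=\mathcal K_r(\overline\Sigma)-\langle H,\overline\Sigma\rangle$, and the performance paths

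$$
\mathbf f(\lambda)=\big(C(P_\lambda^\star),B(P_\lambda^\star)\big),\qquad \widehat{\mathbf f}(\lambda)=\big(\widehat C(\widehat H_\lambda),\widehat B(\widehat H_\lambda)\big).
$$

**Corollary 1 (Path recovery; XYW, Theorem 6).** *Suppose Assumption 1 holds throughout $\Lambda$, with $\delta_\Lambda=\inf_\Lambda\delta_\lambda>0$ and $\mathfrak c_\Lambda=\sup_\Lambda\mathfrak c_\lambda<\infty$. If $\mathfrak c_\Lambda e_n\le\delta_\Lambda/16$, then for every $\lambda\in\Lambda$ the estimator $\widehat H_\lambda$ is unique, lies in $\mathcal P_r$, and satisfies*

$$
\|\widehat H_\lambda-P_\lambda^\star\|_F\le\frac{12\sqrt r\,\mathfrak c_\Lambda e_n}{\delta_\Lambda},\qquad \|\widehat{\mathbf f}(\lambda)-\mathbf f(\lambda)\|_\infty\le2re_n+\frac{17r\sigma\mathfrak c_\Lambda e_n}{\delta_\Lambda}.
$$

Uniform stochastic rates follow by substituting $e_n=O_p(\eta_n)$ when $\mathfrak c_\Lambda\eta_n/\delta_\Lambda\to0$.

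## 6. Discussion

A gradient comparison needs eigengaps at the empirical weights, so those weights must be located before the comparison can begin. Inequality (1.1) needs an eigengap only at a population optimizer, where one is assumed. This is why the localization stage disappears.

We have not weakened Assumption 1. As in XYW, the bounds deteriorate when $\delta_\lambda$ or $\underline\mu_\lambda$ is small. We have not revisited their procedures for penalty selection.

---

# Supplementary Material

## S.1. Overview and notation

From here on, $\|\cdot\|$ is the operator norm, $\|\cdot\|_*$ is the nuclear norm, and $\mathcal K=\mathcal K_r$. We use four classical facts.

1. **Ky Fan's principle** (Overton and Womersley, 1992). The set $\mathcal F_r$ is the convex hull of $\mathcal P_r$, and $\mathcal K(A)=\max_{H\in\mathcal F_r}\langle H,A\rangle$ for symmetric $A$. In particular, $|\mathcal K(A)-\mathcal K(A')|\le r\|A-A'\|$.
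2. **Weyl's inequality** (Horn and Johnson, 2013). For symmetric matrices, $|\theta_i(A)-\theta_i(A')|\le\|A-A'\|$.
3. **Cauchy interlacing** (Horn and Johnson, 2013). The $i$th largest eigenvalue of the compression of a symmetric $A$ to a subspace is at most $\theta_i(A)$.
4. **The minimax theorem** (Sion, 1958). Minimum and maximum may be exchanged for a continuous biaffine function on a product of compact convex sets.

We call $P\in\mathcal P_r$ a *leading projector* of $A$ if $\langle P,A\rangle=\mathcal K(A)$. One always exists, with or without an eigengap. No result of XYW is assumed.

## S.2. Proofs for Section 2: Duality

**Lemma S1 (Spectral margin; Vu et al., 2013).** *Let $\operatorname{gap}_r(M)\ge2\delta>0$ and $P=P_r(M)$. Then*

$$
\delta\|H-P\|_F^2\le\langle P-H,M\rangle,\qquad H\in\mathcal F_r. \tag{S.1}
$$

*For any symmetric $E$ and any leading projector $P_E$ of $M+E$,*

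$$
\|P_E-P\|_F\le\sqrt{2r}\,\|E\|/\delta,\qquad \|P_E-P\|_*\le2r\|E\|/\delta. \tag{S.2}
$$

*Proof.* In an ordered eigenbasis of $M$, put $s=\sum_{i\le r}(1-H_{ii})=\sum_{j>r}H_{jj}$. All summands are nonnegative, so $\langle P-H,M\rangle\ge2\delta s$. Since $\operatorname{tr}H^2\le r$, we also have $\|H-P\|_F^2\le2s$. This proves (S.1).

The matrix $D=P_E-P$ has rank at most $2r$, so $\|D\|_*\le\sqrt{2r}\|D\|_F$. By (S.1) and $\langle D,M+E\rangle\ge0$,

$$
\delta\|D\|_F^2\le\langle D,E\rangle\le\sqrt{2r}\,\|D\|_F\|E\|.
$$

Both bounds in (S.2) follow. ∎

*Proof of Proposition 1.* The function $R(H)+\lambda\sum_a\alpha_a\mathcal E_a(H)$ is biaffine. Its maximum over $\alpha$ is $R(H)+\lambda B(H)$, and its minimum over $H$ is $\operatorname{tr}\overline\Sigma+\phi_\lambda(\alpha)$. The minimax theorem gives

$$
\phi_\lambda^\star=\lambda B(H^\star)-\langle H^\star,\overline\Sigma\rangle .
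$$

Subtracting $\phi_\lambda(\alpha)$ and substituting $c_a=\mathcal E_a(H^\star)+\langle H^\star,\Sigma_a\rangle$ gives (2.2). Its terms are nonnegative by the definition of $B$ and by Ky Fan's principle.

For $\alpha\in\mathcal A_\lambda^\star$ the second term vanishes. If $M_\lambda(\alpha)$ has a positive gap, (S.1) then forces $H^\star=P_r\{M_\lambda(\alpha)\}$. ∎

## S.3. Proofs for Section 3: The Trade-off near Ordinary PCA

*Proof of Theorem 1.* For $\lambda<\delta_0/(2\sigma)$, Weyl's inequality gives every $M_\lambda(\alpha)$ a positive gap. By Proposition 1, the unique solution is $P_\lambda^\star=P_r\{M_\lambda(\alpha_\lambda)\}$, where $\alpha_\lambda\in\mathcal A_\lambda^\star$.

By (S.2), $D=P_\lambda^\star-P_0^\star=O(\lambda)$. Hence, for small $\lambda>0$, every group of largest regret at $P_\lambda^\star$ belongs to $\mathcal I_0$. The first term of (2.2) vanishes at $\alpha_\lambda$, so

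$$
\alpha_\lambda\in\Delta(\mathcal I_0),\qquad B(P_\lambda^\star)=\sum_a\alpha_{\lambda,a}\mathcal E_a(P_\lambda^\star).
$$

We next compute $D$ to first order, by the usual perturbation calculation in the basis $(u_i)$. Idempotence gives $D-P_0^\star D-DP_0^\star=D^2$, so the two diagonal blocks of $D$ are $O(\lambda^2)$. The matrices $P_0^\star+D$ and $\overline\Sigma+\lambda S(\alpha_\lambda)$ commute. For $i\le r<j$, the $(j,i)$ entry of this relation reads

$$
(\mu_i-\mu_j)D_{ji}=\lambda S(\alpha_\lambda)_{ji}+O(\lambda^2).
$$

Write $v_\lambda=v(\alpha_\lambda)$. Uniformly over $\alpha\in\Delta(\mathcal I_0)$, we obtain

$$
\sum_a\alpha_a\mathcal E_a(P_\lambda^\star)=B(P_0^\star)-\langle D,S(\alpha)\rangle=B(P_0^\star)-2\lambda\,v(\alpha)^\top v_\lambda+O(\lambda^2). \tag{S.3}
$$

The left side is at most $B(P_\lambda^\star)$, with equality at $\alpha_\lambda$. Comparing $\alpha_\lambda$ with a weight $\bar\alpha$ that attains $\zeta_0$ gives

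$$
\|v_\lambda\|_2^2\le v(\bar\alpha)^\top v_\lambda+O(\lambda)\le\tfrac12\big(\zeta_0+\|v_\lambda\|_2^2\big)+O(\lambda).
$$

Since $\|v_\lambda\|_2^2\ge\zeta_0$, it follows that $\|v_\lambda\|_2^2=\zeta_0+O(\lambda)$. The regret expansion is now (S.3) at $\alpha=\alpha_\lambda$.

Finally, $V$ is a minimum of affine functions with bounded slopes. It is therefore concave and Lipschitz, and $B(P_s^\star)$ is a supergradient at $s$. Thus $V(\lambda)=R(P_0^\star)+\int_0^\lambda B(P_s^\star)\,ds$, which gives the value expansion. The risk expansion follows from $R(P_\lambda^\star)=V(\lambda)-\lambda B(P_\lambda^\star)$. ∎

## S.4. Proofs for Section 4: Statistical Theory

The penalty is fixed in this section. We drop the subscript $\lambda$, except in $d_\lambda$, and write $P=P_\lambda^\star$ and $e=e_n$.

### S.4.1. Quadratic growth by interlacing

**Lemma S2 (Cross-block bound).** *For positive semidefinite $A$ and $Q\in\mathcal P_r$,*

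$$
\|(I-Q)AQ\|_F^2\le2\|A\|\{\mathcal K(A)-\langle Q,A\rangle\}.
$$

*Proof.* Let $b_1\ge\dots\ge b_r$ be the eigenvalues of the compression of $A$ to the range of $Q$. Interlacing gives $0\le b_i\le\theta_i$, where $\theta_i=\theta_i(A)$. By Pythagoras' theorem and Ky Fan's principle for $A^2$,

$$
\|(I-Q)AQ\|_F^2=\langle Q,A^2\rangle-\sum_{i\le r}b_i^2\le\sum_{i\le r}(\theta_i^2-b_i^2)\le2\|A\|\sum_{i\le r}(\theta_i-b_i).\qquad∎
$$

*Proof of Theorem 2.* Put $m=\min[\lambda d_\lambda,\{4(1+\lambda)\sigma\}^{-1}]>0$. Apply Lemma S2 to the second term of (2.2), using $\|M(\alpha)\|\le(1+\lambda)\sigma$. Since $0\le t(\alpha)\le1$,

$$
\phi^\star-\phi(\alpha)\ge m\{t(\alpha)+\|T(\alpha)\|_F^2\}\ge\tfrac m2\{t(\alpha)+\|T(\alpha)\|_F\}^2. \tag{S.4}
$$

Thus (4.3) follows from (4.2). Also, $\mathcal A^\star$ is contained in the convex set $\mathcal C$ on the right of (4.1).

For $\beta\in\mathcal C$, the matrix $M(\beta)$ is block diagonal with respect to $P$. Let $g(\beta)$ be its smallest eigenvalue on the range of $P$ minus its largest eigenvalue on the kernel of $P$. The first term of (2.2) vanishes on $\mathcal C$. The second vanishes exactly when $g(\beta)\ge0$, and in that case $g(\beta)=\operatorname{gap}_r\{M(\beta)\}$.

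By Assumption 1, the continuous function $g$ therefore omits the interval $[0,2\delta)$ and is positive on $\mathcal A^\star$. The intermediate value theorem makes it positive on all of $\mathcal C$. This proves (4.1).

It remains to show that $\kappa$ exists, which is a case of Hoffman's bound. Let $\rho(\alpha)=t(\alpha)+\sum_{j,k}|T(\alpha)_{jk}|$. The signs of the entries of $T$ divide $\Delta_G$ into finitely many polytopes, on each of which $\rho$ is affine. By (4.1), $\rho$ vanishes only on $\mathcal A^\star$. Hence some $\kappa'>0$ satisfies $\operatorname{dist}_2(\cdot,\mathcal A^\star)\le\kappa'\rho$ at all their vertices. Distance to a convex set is convex, so this inequality holds throughout $\Delta_G$. Since $\rho\le p(t+\|T\|_F)$, we may take $\kappa=p\kappa'$. ∎

### S.4.2. A mixed difference and first-order recovery

**Lemma S3 (Mixed difference of the Ky Fan functional).** *If $\operatorname{gap}_r(M)\ge2\delta>0$, then (1.1) holds for all symmetric $E$ and $N$.*

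*Proof.* Inequality (1.1) is symmetric in $E$ and $N$, so assume that $\|E\|\le\|N\|$. Let $P_E$ and $P_N$ be leading projectors of $M+E$ and $M+N$. Ky Fan's principle gives

$$
\mathcal K(M+E)-\mathcal K(M)\le\langle P_E,E\rangle,\qquad \mathcal K(M+N)-\mathcal K(M+E+N)\le-\langle P_N,E\rangle .
$$

Add these inequalities and apply (S.2) to both projectors. The left side of (1.1) is at most

$$
\|P_E-P_N\|_*\|E\|\le\frac{2r}{\delta}(\|E\|+\|N\|)\|E\|\le\frac{4r}{\delta}\|E\|\|N\|.\qquad∎
$$

*Proof of Theorem 3.* Let $\alpha$ be a point of $\mathcal A^\star$ nearest to $\widehat\alpha$. Put $h=\widehat\alpha-\alpha$ and

$$
M=M(\alpha),\qquad E=\widehat M(\alpha)-M,\qquad N=M(\widehat\alpha)-M,\qquad F=\lambda\sum_ah_a(\widehat\Sigma_a-\Sigma_a).
$$

Then $\widehat M(\widehat\alpha)=M+E+N+F$, and

$$
\|E\|\le(1+\lambda)e,\qquad\|N\|\le\lambda\sigma\|h\|_1,\qquad\|F\|\le\lambda e\|h\|_1,\qquad|\widehat c_a-c_a|\le re .
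$$

We use (4.3), the optimality of $\widehat\alpha$, and then Lemma S3. Removing $F$ from the argument of $\mathcal K$ costs at most $r\|F\|$. This gives

$$
\begin{aligned}
\tfrac12\underline\mu\|h\|_2^2
&\le\phi(\alpha)-\phi(\widehat\alpha)+\widehat\phi(\widehat\alpha)-\widehat\phi(\alpha)\\
&=\lambda\sum_ah_a(\widehat c_a-c_a)+\mathcal K(M+E)+\mathcal K(M+N)-\mathcal K(M)-\mathcal K(M+E+N+F)\\
&\le\lambda re\|h\|_1+r\|F\|+\frac{4r}{\delta}\|E\|\|N\|\\
&\le4\lambda r\left\{1+\frac{(1+\lambda)\sigma}{\delta}\right\}e\|h\|_1 .
\end{aligned}
$$

Since $\|h\|_1\le\sqrt G\|h\|_2$, we obtain $\|h\|_2\le8\mathfrak se$. This is the first bound in (4.4). Consequently,

$$
\|\widehat M(\widehat\alpha)-M\|\le\|\widehat M(\widehat\alpha)-M(\widehat\alpha)\|+\|N\|\le(1+\lambda)e+8\lambda\sigma\sqrt G\,\mathfrak se\le8\mathfrak ce. \tag{S.5}
$$

By Proposition 1 for the empirical problem, $\widehat H$ maximizes $\langle\cdot,\widehat M(\widehat\alpha)\rangle$ over $\mathcal F_r$. It is therefore a convex combination of leading projectors of $\widehat M(\widehat\alpha)$. By (S.2) and (S.5), each of these lies within Frobenius distance $8\sqrt{2r}\,\mathfrak ce/\delta$ of $P=P_r(M)$. As $8\sqrt2<12$, the second bound in (4.4) follows.

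Finally, if $\mathfrak ce\le\delta/16$, then (S.5) and Weyl's inequality give

$$
\operatorname{gap}_r\{\widehat M(\widehat\alpha)\}\ge2\delta-16\mathfrak ce\ge\delta>0 .
$$

Proposition 1 shows that $\widehat H$ is unique and equals $P_r\{\widehat M(\widehat\alpha)\}$. ∎

## S.5. Proofs for Section 5: Uniform Recovery of the Path

*Proof of Corollary 1.* The hypothesis gives $\mathfrak c_\lambda e_n\le\delta_\lambda/16$ for every $\lambda\in\Lambda$. Theorem 3 yields uniqueness, rank recovery and the Frobenius bound. Since $\widehat H_\lambda-P_\lambda^\star$ has rank at most $2r$ and $12\sqrt2<17$,

$$
\|\widehat H_\lambda-P_\lambda^\star\|_*\le17r\mathfrak c_\Lambda e_n/\delta_\Lambda .
$$

Each of $C,\mathcal E_1,\dots,\mathcal E_G$ has the form $H\mapsto\mathcal K(A)-\langle H,A\rangle$, where $\|A\|\le\sigma$ and $\|\widehat A-A\|\le e_n$. Each is thus $\sigma$-Lipschitz in the nuclear norm and differs from its empirical version by at most $2re_n$ on $\mathcal F_r$. Both properties pass to the maximum $B$. The triangle inequality gives the bound on $\widehat{\mathbf f}-\mathbf f$. ∎
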